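# Factoring Digraphs, Monoids and Quasigroups in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two classical kinds of objects can be split into indecomposable direct factors in polynomial time: connected non-bipartite graphs (Imrich), and finite groups (Kayal and Nezhmetdinov; Wilson). Neither algorithm reaches the natural next cases. For example, McKenzie proved in 1971 that digraphs satisfying a connectivity condition factor uniquely, but algorithms are known only under further assumptions.

In this work, we factor every digraph satisfying McKenzie's condition in polynomial time, which settles a problem of Imrich and Klöckl. The same method factors finite monoids, loops and quasigroups, and more generally every finite algebra that is unital or has a Taylor polynomial. We build on an idea of Brakensiek and Davies: the sizes of common neighborhoods locate the fibers of a product up to "confusable" elements, which can be sorted out afterwards. Without hypotheses of this kind, factoring is NP-hard for both graphs and algebras.

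## 1 Introduction

Splitting a finite structure into direct factors is one of the most basic ways to simplify it. Whether the factors are unique has been studied for more than a century, and efficient algorithms for finding them came much later. Imrich [9] gave one for the tensor product of connected non-bipartite graphs. Kayal and Nezhmetdinov [15] and Wilson [23] gave algorithms for finite groups.

In both settings, the algorithms lag behind the uniqueness theorems. McKenzie's theorem [17], which underlies Imrich's algorithm, is a theorem about *directed* graphs. Imrich and Klöckl [10] factored these under extra assumptions on vertices with equal in- or out-neighborhoods, and left the general case open.

> *Can every digraph covered by McKenzie's theorem be factored in polynomial time?*

Similarly, Jónsson and Tarski [13] proved in 1947 that finite monoids and loops factor uniquely. The algorithms for groups rely on conjugacy classes and commutators, which are not available in the same form once inverses or associativity are dropped.

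> *Which finite algebras can be factored in polynomial time from their operation tables?*

We approach both questions with an idea that Brakensiek and Davies [2] introduced for a different purpose, namely recovering $K_3\times G$ after some of its edges are deleted. Imrich compares intersections of neighborhoods by inclusion, and they use instead the *sizes* of these intersections relative to the degrees. This determines the fibers only up to confusable vertices, so they add a second step that assembles a consistent product. The plan is useful even when nothing is deleted, because sizes multiply across a product, and measurements from different relations or operations can be merged into a single number.

### 1.1 Problem and theorem statements

All structures are finite and nonempty. A structure is *decomposable* if it is isomorphic to a product of two structures that each have at least two elements. To *factor* it is to output an isomorphism with a product of indecomposable structures.

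Digraphs may have loops. The *tensor product* $B\times C$ has an arc from $(b,c)$ to $(b',c')$ when $bb'$ and $cc'$ are both arcs. Write $\Gamma^+(x)$ and $\Gamma^-(x)$ for the out- and in-neighborhoods of $x$. Call a digraph *linked* if, for each sign, the sets $\Gamma^\pm(x)$ are nonempty and the graph joining $x,y$ when $\Gamma^\pm(x)\cap\Gamma^\pm(y)\ne\emptyset$ is connected. This is McKenzie's condition, called $N^+$- and $N^-$-connectedness in [10]. An undirected graph is linked exactly when it is connected and non-bipartite.

**Theorem 1.1.** *A linked digraph on $n$ vertices can be factored with $O(n^3)$ arithmetic operations on $O(n\log n)$-bit numbers.*

An *algebra* is a set with finitely many operations, given by their tables. Products are coordinatewise. Nullary operations do not affect factorizations, so we omit them. A *polynomial* is an expression built from operations, variables and constants. We consider two classes of algebras.

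* **(a) Taylor algebras.** There is a polynomial $t$ with $t(x,\dots,x)=x$ that, for each position $i$, satisfies an identity $t(\bar u)=t(\bar v)$ in two variables $x,y$, with $u_i=x$ and $v_i=y$. Examples include quasigroups, rings, semilattices, lattices, and any of these with additional operations.
* **(b) Unital algebras.** One of the operations is binary and has a two-sided identity $1$, and every operation $s$ satisfies $s(1,\dots,1)=1$. This is the class of Jónsson and Tarski. It includes monoids, loops and semirings with zero.

**Theorem 1.2.** *There is a deterministic algorithm, running in time polynomial in the total size of the tables, that factors every Taylor algebra and every unital algebra.*

The algorithm is not given the Taylor polynomial, and the number and arities of the operations are unrestricted. It does not need the factorization to be unique, which can fail for quasigroups.

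Some hypothesis is needed in each theorem.

**Theorem 1.3.** *Deciding decomposability is NP-complete for connected bipartite graphs, and for algebras with two unary operations.*

### 1.2 Related work

**Graph factoring algorithms.** Connected graphs can be factored under the Cartesian product in linear time [11]. Imrich [9] reduces the tensor product to this case through a *Cartesian skeleton*; see also [6]. For digraphs, Imrich and Klöckl [10] require thinness conditions, and Hellmuth and Marc [7] treat the strong product, which amounts to having a loop at every vertex. Recent work on automorphism groups develops a skeleton for strongly twin-free digraphs [19] and a factorization theory for bipartite graphs [21]. We know of no earlier polynomial-time algorithm for all linked digraphs.

**Factoring algebras.** Kayal and Nezhmetdinov [15] factor groups given by their tables, and Johnson, Levet, Vojtěchovský and Widholm [12] study the parallel complexity of that problem. Wilson [23] also handles rings and succinctly represented groups; we consider only tables. From [15] we borrow two ideas: trying all unions of logarithmically many pieces, and handling the center by linear algebra. For quasigroups, guessing a homomorphism on a generating set takes time $n^{O(\log n)}$. We know of no earlier polynomial-time algorithm for monoids, loops or quasigroups.

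**Hardness.** Calderoni, Margara and Marzolla [3] showed that decomposability of general graphs is at least as hard as graph isomorphism. Theorem 1.3 is a short deduction from a theorem of Lalonde [16], which carries the real difficulty.

### 1.3 Technical overview

**Finding candidates.** By counting common neighbors, we assign to each pair of elements a weight that is multiplicative across *every* factorization of the input. Shortest paths turn the weight into a metric. After identifying the confusable elements, which are those at distance zero, every factorization becomes an $\ell_1$-product of metric spaces. Such products are governed by Cartesian products of graphs (compare [4, 20]), and this leaves at most $n$ candidates.

**Sorting out confusable elements.** In a digraph, confusable vertices are twins, and only their numbers matter. In an algebra, confusability is the center, and the algebra may be a twisted extension of a product without being a product. We find a homomorphism $A^2\to A$ consistent with the candidate by solving linear equations. A factorization must also satisfy two nonlinear identities, and we show that iterating the homomorphism enforces them, in the spirit of Fitting's lemma. Factors hidden entirely inside the center are found by a trace argument.

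### 1.4 Paper outline

Section 2 collects definitions and quoted results. Section 3 proves Theorems 1.1 and 1.2, and Section 4 proves Theorem 1.3. Section 5 lists open questions.

## 2 Algorithm Preliminaries

### 2.1 Important definitions and propositions

Throughout, $n$ is the number of elements of the input. Given a factorization $X=B\times C$, we write $x=(x_B,x_C)$. Its *decomposition operation* is $f_0(x,y)=(x_B,y_C)$. An equivalence relation *splits* along the factorization if it is the product of equivalence relations on $B$ and $C$. In that case $f_0$ preserves it.

For an algebra $A$, the decomposition operations of its factorizations are exactly the homomorphisms $f:A^2\to A$ satisfying
$$f(x,x)=x,\qquad f(f(x,y),z)=f(x,z)=f(x,f(y,z)); \tag{1}$$
see [18, §4.4]. The factors are the quotients by the congruences $\{(x,y):f(x,y)=y\}$ and $\{(x,y):f(x,y)=x\}$. Both have at least two elements exactly when $f$ is neither of the projections $\pi_1,\pi_2$.

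**Definition 2.1.** A *weight* on $X$ is a symmetric function $\ell:X^2\to\mathbb Q_{\ge1}\cup\{\infty\}$ such that $\ell(x,x)=1$ and the pairs of finite weight form a connected graph. It *splits* along $X=B\times C$ if
$$\ell(x,y)=\ell_B(x_B,y_B)\,\ell_C(x_C,y_C)$$
for some weights $\ell_B,\ell_C$.

**Definition 2.2.** The *closure* $D(x,y)$ of $\ell$ is the minimum of $\prod_i\ell(x_{i-1},x_i)$ over all sequences $x=x_0,\dots,x_k=y$. Elements $x,y$ are *confusable* if $D(x,y)=1$.

Since $D(x,y)\le D(x,z)D(z,y)$, confusability is an equivalence relation, and $D$ is well defined on the set $\bar X$ of its classes.

Now let $A$ be an algebra. A *letter* is a pair $(s,i)$, where $s$ is an operation and $i$ is one of its positions. A *translation* with this letter is a map $x\mapsto s(a_1,\dots,x,\dots,a_r)$, with $x$ in position $i$ and constants elsewhere. For a word $w$ of letters, a *map of shape $w$* is a composition of translations with those letters, in that order.

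**Definition 2.3.** The *center* $\zeta$ of $A$ consists of the pairs $(x,y)$ such that $p(x)=q(x)\iff p(y)=q(y)$ for all maps $p,q$ of the same shape.

This is the usual center of universal algebra [18]. It is an equivalence relation preserved by translations, and hence a congruence.

**Proposition 2.4** (Term condition). *Let $t$ be a polynomial, and let $x_i\mathrel\zeta y_i$ for all $i$. If $t(\bar x,\bar a)=t(\bar x,\bar b)$, then $t(\bar y,\bar a)=t(\bar y,\bar b)$.*

*Proof.* Replace the occurrences of the $x_i$ by $y_i$ one at a time. As functions of a single occurrence, the two sides are maps of the same shape. ∎

We quote two results. Recall that in the Cartesian product $S_1\square S_2$, two pairs are adjacent when they are equal in one coordinate and adjacent in the other.

**Fact 2.5** (Sabidussi and Vizing, see [6, Chapter 6]; Imrich and Peterin [11]). *Given a connected graph $S$, one can compute in linear time a representation $S=Q_1\square\cdots\square Q_k$, with all $|Q_i|\ge2$, that has the following property. Whenever $S=S_1\square S_2$, there is $I\subseteq[k]$ such that two vertices have the same $S_1$-coordinate iff they agree on $I$, and the same $S_2$-coordinate iff they agree outside $I$.*

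**Fact 2.6** (Hobby and McKenzie [8, Theorems 7.12 and 9.6]). *A finite Taylor algebra has a polynomial $d$ such that $d(x,y,y)=x=d(y,y,x)$ whenever $x\mathrel\zeta y$.*

The cited theorems give such a term, valid for every abelian congruence, in every locally finite variety with a Taylor term. We apply them to $A$ with all constants added. The congruence $\zeta$ is abelian by Proposition 2.4. Note that $d(x,x,x)=x$ for all $x$.

### 2.2 Important graphs

**The skeleton, $S$.** Given a weight on $X$, the graph $S$ has vertex set $\bar X$. Distinct $x,y$ are adjacent unless some $z\in\bar X\setminus\{x,y\}$ lies *between* them, meaning that $D(x,z)D(z,y)=D(x,y)$.

**The comparison graphs, $R_w(x,y)$.** Given an algebra $A$, a word $w$ and $x,y\in A$, the bipartite graph $R_w(x,y)$ has a left and a right copy of $A$. For every map $p$ of shape $w$, it has an edge from $p(x)$ on the left to $p(y)$ on the right.

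## 3 Algorithmic Results

### 3.1 Properties of $S$, the Skeleton

**Lemma 3.1** (Candidate Lemma). *Given a weight $\ell$ on $X$, one can list at most $n$ factorizations of the set $\bar X$, using $O(n^3)$ arithmetic operations, with the following guarantee. If $\ell$ splits along $X=B\times C$, then confusability also splits, and the induced factorization $\bar X=\bar B\times\bar C$ is on the list.*

*Proof.* Compute $D$ by the Floyd–Warshall algorithm, and then compute $S$. If $z$ lies between $x$ and $y$, then $D(x,z)$ and $D(z,y)$ are both less than $D(x,y)$. By induction on $D(x,y)$, the graph $S$ is connected. Apply Fact 2.5, and for each $I\subseteq[k]$ list the factorization into the coordinates inside and outside $I$. There are $2^k\le n$ of these.

Suppose that $\ell$ splits along $B\times C$. A sequence in $X$ is a pair of sequences of equal length in $B$ and $C$, and repeating an element costs nothing. Hence
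$$D(x,y)=D_B(x_B,y_B)\,D_C(x_C,y_C).$$
In particular, confusability splits.

By Fact 2.5, it remains to show that $S=S_B\square S_C$. If $x,y\in\bar X$ differ in both coordinates, then $(x_B,y_C)$ lies between them. If $x_C=y_C$, then every $z$ satisfies
$$D(x,z)D(z,y)\ge D(x,y)\,D_C(x_C,z_C)^2.$$
So $z$ lies between $x$ and $y$ iff $z_C=x_C$ and $z_B$ lies between $x_B$ and $y_B$. The case $x_B=y_B$ is symmetric. ∎

We call the listed factorizations *candidates*. Some of them may be spurious.

### 3.2 Factoring digraphs: Proof of Theorem 1.1

*Proof of Theorem 1.1.* Let $G$ be linked. For each sign, define
$$\ell^\pm(x,y)=\frac{|\Gamma^\pm(x)|\cdot|\Gamma^\pm(y)|}{|\Gamma^\pm(x)\cap\Gamma^\pm(y)|^2}.$$
These are weights, and $\ell^\pm(x,y)=1$ iff $\Gamma^\pm(x)=\Gamma^\pm(y)$.

If $G=B\times C$, then neighborhoods and their intersections are products of the corresponding sets in $B$ and $C$. So the factors are linked, and both weights split. As in Lemma 3.1, their closures $D^\pm$ split, and hence so does the weight $\ell=D^+D^-$.

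Two vertices are confusable for $\ell$ iff they have the same out-neighbors and the same in-neighbors. Thus $G$ is the blow-up of a digraph $\bar G$ in which each vertex $x$ is replaced by $m(x)$ copies.

For each candidate $V(\bar G)=X_1\times X_2$ from Lemma 3.1, test whether

1. $\bar G$ is the tensor product of its projections to $X_1$ and $X_2$, and
2. $m(x_1,x_2)=m_1(x_1)m_2(x_2)$ for positive integer functions $m_1,m_2$ whose sums are each at least $2$.

Each test takes $O(n^2)$ operations. For the second, a single value of $m_1$ determines both functions, and that value is at most $n$.

If both tests pass, then blowing up the projections by $m_1$ and $m_2$ gives a nontrivial factorization of $G$. Conversely, if $G=B\times C$ is a nontrivial factorization, then the candidate $\bar B\times\bar C$ passes both tests.

We recurse on the two factors. Each has at most $n/2$ vertices, so the total number of operations is $O(n^3)$. Every value of $D^\pm$ is a product of fewer than $n$ rationals of $O(\log n)$ bits. ∎

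### 3.3 Properties of $R_w$, the Comparison Graphs

The next lemma needs no assumption on the algebra.

**Lemma 3.2.** *Given an algebra $A$, one can compute in polynomial time a weight that splits along every factorization of $A$ and whose confusability relation is $\zeta$.*

*Proof.* For the graph $R_w(x,y)$, let
$$c_w(x,y)=\frac{\#\{\text{ordered pairs of right vertices, possibly equal, with a common neighbor}\}}{\#\{\text{right vertices with a neighbor}\}}.$$
Then $c_w(x,y)\ge1$. Equality holds iff $p(x)=q(x)$ implies $p(y)=q(y)$ for all $p,q$ of shape $w$.

If $A=B\times C$, then a map of shape $w$ on $A$ is an arbitrary pair of maps of shape $w$ on $B$ and $C$. So the edge set of $R_w(x,y)$ is the product of the edge sets of $R_w(x_B,y_B)$ and $R_w(x_C,y_C)$. Therefore $c_w$ is multiplicative.

For each $(x,y)\notin\zeta$, we find a word that witnesses this. Search the digraph on $A^4$ with arcs
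$$(u,u',v,v')\to(p(u),q(u'),p(v),q(v')),$$
where $p,q$ are translations with the same letter. Start from $(x,x,y,y)$, and look for a state in which exactly one of $u=u'$ and $v=v'$ holds. Such a state is reachable iff $(x,y)\notin\zeta$, and then the search returns a word of length at most $n^4$.

Let $W$ be the set of at most $n^2$ words found, and put
$$\ell(x,y)=\prod_{w\in W}c_w(x,y)\,c_w(y,x).$$
Each $R_w(x,y)$ can be computed one letter at a time. The weight $\ell$ splits along every factorization, and it equals $1$ exactly on the equivalence relation $\zeta$. ∎

In particular, $\zeta$ splits along every factorization, by Lemma 3.1.

### 3.4 Structure of confusable elements

From now on, $A$ is in case (a) or case (b) of Section 1.1. In case (a), put $\theta=\zeta$. In case (b), write the distinguished binary operation as $xy$, let $T$ be the $\zeta$-class of $1$, and put $x\mathrel\theta y$ when $y\in Tx$.

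An *affine space* is an abelian group whose origin has been forgotten. Integer combinations whose coefficients sum to $1$ make sense in it. A *coset* is a nonempty subset closed under these combinations.

**Lemma 3.3.** *The relation $\theta$ is a congruence that splits along every factorization. Its classes are affine spaces in such a way that, for each operation $s$ and classes $M_1,\dots,M_r$, the set $\{(\bar u,s(\bar u)):u_i\in M_i\}$ is a coset in a product of $r+1$ classes.*

The arguments are standard [5, 18], and we include them for completeness.

*Proof.* *Case (a).* Take $d$ from Fact 2.6. Let $s$ be any polynomial, let $x_i,y_i,z_i\in M_i$, and apply $d$ to tuples coordinatewise. Consider
$$t(\bar u,\bar v)=d\big(s(d(\bar u,\bar y,\bar v)),\,s(\bar v),\,s(\bar z)\big).$$
We have $t(\bar y,\bar y)=s(\bar z)=t(\bar y,\bar z)$. Proposition 2.4 gives $t(\bar x,\bar y)=t(\bar x,\bar z)$, which reads
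$$d(s(\bar x),s(\bar y),s(\bar z))=s(d(\bar x,\bar y,\bar z)). \tag{2}$$
Taking $s=d$, we see that $d$ commutes with itself on each class. An operation with this property and with $d(x,y,y)=x=d(y,y,x)$ equals $x-y+z$ in the abelian group defined by $x+z:=d(x,o,z)$, for any origin $o$. Now (2) gives the claim about cosets.

*Case (b).* The class $T$ is a subalgebra, because $\{1\}$ is one. For $\tau,\tau_i\in T$, we claim that
$$s(\tau_1x_1,\dots,\tau_rx_r)=s(\bar\tau)\,s(\bar x),\qquad \tau x=x\tau,\qquad \tau x=\tau y\Rightarrow x=y. \tag{3}$$
All three follow from Proposition 2.4.

* At $\bar\tau=\bar 1$, the polynomial $s(\tau_1u_1,\dots,\tau_ru_r)\,v$ has the same value at $(\bar u,v)=(\bar x,1)$ and at $(\bar 1,s(\bar x))$.
* At $\tau=1$, the polynomial $(u\tau)v$ has the same value at $(u,v)=(x,1)$ and at $(1,x)$.
* In the equation $\tau x=\tau y$, we may replace $\tau$ by $1$.

When $s$ is the product, (3) gives $(\tau x)(\sigma y)=(\tau\sigma)(xy)$ for $\tau,\sigma\in T$. In particular, $\tau(\sigma y)=(\tau\sigma)y$. So $T$ is a finite abelian group acting on $A$, and the $\theta$-classes are its orbits. Each orbit is a copy of a quotient of $T$, and hence an affine space.

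By (3), each $s:T^r\to T$ is a group homomorphism, and $\theta$ is a congruence. The set in the statement is an orbit of the group $\{(\bar\tau,s(\bar\tau))\}$, so it is a coset. Finally, $T=T_B\times T_C$ in every factorization because $\zeta$ splits, and therefore $\theta$ splits. ∎

A *sketch* is a function $F$ that assigns a $\theta$-class to each pair $(x,y)\in A^2$. The sketch *of a factorization* assigns the class of $f_0(x,y)$.

**Lemma 3.4.** *One can list in polynomial time at most $n$ sketches, among them the sketch of every factorization of $A$.*

*Proof.* Fix $A=B\times C$. By Lemmas 3.1 and 3.2, one of the candidates determines the $\zeta$-class of $f_0(x,y)$ for all $x,y$. This settles case (a).

In case (b), that candidate determines the sets
$$B^+=\{x:f_0(1,x)\in T\}=B\times T_C,\qquad C^+=\{x:f_0(x,1)\in T\}=T_B\times C.$$
For each $x$, find $x'\in B^+$ and $x''\in C^+$ with $x=x'x''$ by exhaustive search. They exist because $x=(x_B,1)(1,x_C)$.

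For any such choice, $x_B=x'_Bx''_B$ with $x''_B\in T_B$, and $x'_C\in T_C$. Hence $x'\mathrel\theta(x_B,1)$. Likewise $x''\mathrel\theta(1,x_C)$. So $x'y''\mathrel\theta f_0(x,y)$, which gives the sketch.

We run this procedure on every candidate, and discard a candidate if the search fails. ∎

### 3.5 Repair Algorithm

A *lift* of a sketch $F$ is a homomorphism $f:A^2\to A$ with $f(x,x)=x$ and $f(x,y)\in F(x,y)$ for all $x,y$. Since $f(c,c)=c$ for every constant $c$, a lift commutes with all polynomials.

**Lemma 3.5.** *The lifts of $F$ with any prescribed values form either the empty set or a coset in $\prod_{x,y}F(x,y)$. In polynomial time, one can find such a lift or report that none exists.*

We do not know the affine structure on the classes, so we use the affine integer relaxation (see [1]), which does not need it.

*Proof.* Treat the values $f(x,y)\in F(x,y)$ as unknowns. The constraints are the prescribed values, the equations $f(x,x)=x$, and the equations
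$$f(s(\bar x),s(\bar y))=s(f(x_1,y_1),\dots,f(x_r,y_r)).$$
There are polynomially many constraints, and each has polynomially many satisfying tuples. By Lemma 3.3, the satisfying tuples of each constraint form a coset or the empty set. This proves the first claim.

Introduce an integer $\lambda_{v,a}$ for each unknown $v$ and value $a$. For each constraint, introduce an integer $\mu_t$ for each of its satisfying tuples $t$. Require that $\sum_a\lambda_{v,a}=1$, and that
$$\sum_{t:\,t_i=a}\mu_t=\lambda_{v,a}$$
whenever $v$ occupies position $i$ of the constraint.

A lift gives a $0/1$ solution of this system. Conversely, given an integer solution, assign to $v$ the affine combination $\sum_a\lambda_{v,a}\,a$. Each constraint then receives the tuple $\sum_t\mu_t\,t$, which lies in its coset.

Integer linear systems can be solved in polynomial time [14], so we can decide whether a lift exists. To find one, prescribe the values one at a time. ∎

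A lift need not satisfy (1). The next lemma reduces each of the missing identities to a special case.

**Lemma 3.6.** *Let $f$ be a lift of the sketch of a factorization $A=B\times C$, possibly a trivial one. If $f(f(x,y),y)=f(x,y)$ for all $x,y$, then $f(f(x,y),z)=f(x,z)$ for all $x,y,z$. Symmetrically, $f(x,f(x,y))=f(x,y)$ implies $f(x,f(y,z))=f(x,z)$.*

*Proof.* Consider the homomorphisms
$$h(x,y,z)=f(f(x,y),z),\qquad h'(x,y,z)=f(x,z).$$
They agree when $y=z$ and when $x=y$. Since $\theta$ splits, both values lie in the $\theta$-class of $(x_B,z_C)$.

*Case (a).* Fix $x_B=b$ and $z_C=c$, and choose an origin in the class $M$ of $(b,c)$. Then $\delta=h-h'$ is a function from $C\times B\times C\times B$ to $M$, in the variables $x_C,y_B,y_C,z_B$. The polynomial $d$ acts on each coordinate separately, and it fixes $b$ and $c$ because $d(x,x,x)=x$. Therefore
$$\delta(d(\alpha,\beta,\gamma))=\delta(\alpha)-\delta(\beta)+\delta(\gamma). \tag{4}$$

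Group the four variables into two blocks, in any way, and write $\delta(u,v)$. By (4),
$$\delta(d(u,u,u'),v)=\delta(u',v),\qquad \delta(u,d(v,v',v'))=\delta(u,v)$$
for all arguments. Using (4) once more, and then these two identities,
$$\delta(u,v)-\delta(u,v')+\delta(u',v')=\delta\big(d(u,u,u'),d(v,v',v')\big)=\delta(u',v).$$
So the effect of changing one variable does not depend on the others, and
$$\delta=\delta_1(x_C)+\delta_2(y_B)+\delta_3(y_C)+\delta_4(z_B).$$

The cases $y=z$ and $x=y$ give, for all $u\in B$ and $v\in C$,
$$\delta_1(v)+\delta_2(u)+\delta_3(c)+\delta_4(u)=0,\qquad \delta_1(v)+\delta_2(b)+\delta_3(v)+\delta_4(u)=0.$$
The first equation shows that $\delta_1$ is constant, and the second that $\delta_4$ is constant. It follows that $\delta_2$ and $\delta_3$ are constant too, and that $\delta=0$.

*Case (b).* The triples on which $h=h'$ form a subalgebra $E$ of $A^3$. It contains all triples of the forms $(x,1,1)$, $(1,1,z)$, $(1,y,y)$ and $(y,y,1)$.

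Suppose that $y_C=1$. We have $(1,y,y)=(1,1,y)(1,y,1)$, and the common value of $h$ and $h'$ at $(1,1,y)$ lies in $T$. Canceling this value by (3) gives $(1,y,1)\in E$. If $y_B=1$, the same conclusion follows from $(y,y,1)=(y,1,1)(1,y,1)$.

Every triple is a product of triples that we have placed in $E$. Hence $h=h'$.

The symmetric statement follows by exchanging the arguments of $f$ and the two factors. ∎

Let $N=n!$. For every map $g:A\to A$, the iterate $g^N$ satisfies $g^N\circ g^N=g^N$, and it can be computed by repeated squaring. Define $\mathsf{Repair}(f)=f_2$, where
$$f_1(x,y)=f(x,\cdot)^N(y),\qquad f_2(x,y)=f_1(\cdot,y)^N(x).$$

**Lemma 3.7** (Repair Lemma). *If $f$ lifts the sketch of a factorization, then $f_2$ is a decomposition operation that lifts the same sketch. Moreover, $f_2=\pi_1$ only if $f_1=\pi_1$.*

*Proof.* If $f$ and $g$ are lifts of this sketch, then so are $f(x,g(x,y))$ and $f(g(x,y),y)$, because $f_0$ preserves $\theta$ and satisfies (1). Hence $f_1$ and $f_2$ are lifts. By the choice of $N$ and Lemma 3.6,
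$$f_1(x,f_1(y,z))=f_1(x,z),\qquad f_2(f_2(x,y),z)=f_2(x,z).$$

Since $f_2(y,z)$ has the form $f_1(u,z)$, the first identity gives
$$f_1(\cdot,f_2(y,z))=f_1(\cdot,z).$$
Taking $N$-th iterates, we get $f_2(x,f_2(y,z))=f_2(x,z)$. So $f_2$ satisfies (1).

If $f_2=\pi_1$, then $f_1(x,z)=f_1(x,f_2(x,z))=f_1(x,x)=x$. ∎

### 3.6 Proof of Theorem 1.2

It remains to detect factors that the sketch does not see. For distinct $a,b\in A$, let $\mathcal F_{a,b}$ be the set of lifts $f$ of the sketch of $\pi_1$ that satisfy $f(a,b)=a$. Define
$$(f+g)(x,y)=f(x,y)-x+g(x,y),\qquad (f*g)(x,y)=f(x,g(x,y)).$$

**Lemma 3.8.** *These operations make $\mathcal F_{a,b}$ a finite ring, possibly without identity, whose zero is $\pi_1$. A set of additive generators can be computed in polynomial time. If the ring has a nonzero idempotent, then one of these generators is not nilpotent.*

*Proof.* By Lemma 3.5, $\mathcal F_{a,b}$ is a coset containing $\pi_1$, so it is an abelian group under $+$. It is closed under $*$. Associativity of $*$ and the law $(f+f')*g=f*g+f'*g$ are immediate.

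The other distributive law holds because $f(x,\cdot)$ fixes $x$ and is affine on the class of $x$. In case (a), this is because $f$ commutes with $d$. In case (b), we have $f(x,\tau y)=f(1,\tau)f(x,y)$, and $f(1,\cdot)$ restricts to an endomorphism of $T$.

To find generators, order the pairs in $A^2$. For each $i$ and each $u\in A$, use Lemma 3.5 to look for an element that agrees with $\pi_1$ on the first $i-1$ pairs and has value $u$ on the $i$-th pair. Any element of the group can be reduced to $\pi_1$, one pair at a time, by subtracting the elements found. So they generate the group.

The last claim is Wedderburn's trace argument [22]. A finite ring with a nonzero idempotent differs from its radical, so it maps onto a full matrix ring over a finite field. If all the generators were nilpotent, then every matrix in that ring would be a sum of nilpotent matrices and would have trace zero. This is false. ∎

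> **Algorithm 1: Main Algorithm**
>
> **Input:** A Taylor or unital algebra $A$.
>
> 1. Check whether $A$ is unital. Use case (b) if it is, and case (a) otherwise. Compute $\theta$.
> 2. For each sketch from Lemma 3.4, find a lift if one exists.
> 3. For all $a\ne b$, find additive generators of $\mathcal F_{a,b}$.
> 4. For each $f$ found in steps 2 and 3, test whether $\mathsf{Repair}(f)$ is a decomposition operation other than $\pi_1,\pi_2$.
> 5. If a test succeeds, split $A$ and recurse on both factors. Otherwise, report that $A$ is indecomposable.

*Proof of Theorem 1.2.* Every step takes polynomial time. Both hypotheses pass to factors, and there are at most $\log_2n$ splits in total. Each split is verified, so we only need to show that some test succeeds when $A=B\times C$ with $|B|,|C|\ge2$. Let $f_0$ be the decomposition operation of this factorization.

Suppose first that its sketch differs from the sketches of $\pi_1$ and $\pi_2$. This sketch is on the list and has the lift $f_0$, so step 2 finds some lift $f$ of it. By Lemma 3.7, $\mathsf{Repair}(f)$ is a decomposition operation with the same sketch. In particular, it is not a projection.

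Otherwise, after exchanging $B$ and $C$ if necessary, $f_0$ lifts the sketch of $\pi_1$. Since $|B|\ge2$, we can choose $a\ne b$ with $a_C=b_C$. Then $f_0\in\mathcal F_{a,b}$ and $f_0*f_0=f_0$. Also $f_0\ne\pi_1$, since $|C|\ge2$. By Lemma 3.8, step 3 finds a non-nilpotent $f\in\mathcal F_{a,b}$.

The operation $f_1$ is the $N$-th power of $f$ in this ring, so $f_1\ne\pi_1$. Apply Lemma 3.7 to the trivial factorization whose decomposition operation is $\pi_1$. It shows that $f_2$ is a decomposition operation and that $f_2\ne\pi_1$. Finally, $f_2(a,b)=f_1(a,b)=a\ne b$, so $f_2\ne\pi_2$. ∎

### 3.7 Extensions

**Latin squares.** One can decide in polynomial time whether a Latin square becomes a nontrivial product after its rows, columns and symbols are permuted independently. Fix a row $a$ and a column $b$, and form the loop $x\circ y=(x/b)(a\backslash y)$ on the symbols. This loop is a relabeling of the square. If the square is a product, then the formula acts coordinatewise. So it suffices to factor the loop.

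**Trivial centers and inverse semigroups.** Case (a) used only the conclusion of Fact 2.6. That conclusion holds, with $d(x,y,z)=x$, for every algebra whose center is trivial. Factors of such an algebra also have trivial center.

It also holds for inverse semigroups, with $d=xy^{-1}z$, once inversion is added as an operation (which does not change the congruences). Indeed, if $e\mathrel\zeta e'$ are idempotents, then Proposition 2.4 turns $ee'=e(ee')$ into $e'=ee'$, so $e=e'$ by symmetry. Hence $x\mathrel\zeta y$ implies $xx^{-1}=yy^{-1}$ and $x^{-1}x=y^{-1}y$, which gives the required identities. So Algorithm 1 factors both of these classes.

## 4 Hardness

Both problems in Theorem 1.3 are in NP, because a factorization is a certificate. A *polarity* of a bipartite graph with sides $L,R$ is an automorphism of order two that exchanges $L$ and $R$.

**Fact 4.1** (Lalonde [16]). *It is NP-complete to decide whether a bipartite graph has a polarity.*

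Let $X$ be an instance of this problem. We may assume that $|L|=|R|$. Adding equally many isolated vertices to the two sides then does not change the answer.

### 4.1 Connected bipartite graphs

Add at least one isolated vertex to each side, so that each side has $p-1$ vertices for an odd prime $p$. By Bertrand's postulate, $p$ can be taken linear in the size of $X$. Then add one more vertex to each side, adjacent to the whole opposite side.

The resulting graph $X'$ is connected. The last two vertices are its only vertices of degree $p$, so $X'$ has a polarity iff $X$ does.

**Completeness.** Given a polarity $\sigma$ of $X'$, let $H$ be the graph on the left side in which $u\sim v$ iff $u$ is adjacent to $\sigma(v)$. Then $X'\cong K_2\times H$.

**Soundness.** A nontrivial factorization has the form $X'=G\times H$ with $|G|=2$ and $|H|=p$. Both factors are undirected and connected, because $X'$ is.

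If $G$ had a loop, then $H$ would embed in $X'$ and so be bipartite. The sides of $X'$ would then be the products of $V(G)$ with the sides of $H$, and would have even size. But they have size $p$. So $G=K_2$, and exchanging its two vertices gives a polarity of $X'$.

### 4.2 Algebras with two unary operations

Pad $X$ with isolated vertices so that $q=|L|+|E(X)|+1$ is prime. Let $A$ consist of the vertices of $X$, the ordered pairs of adjacent vertices, and two extra elements $\star_L,\star_R$. A pair belongs to the side of its first vertex, and each star belongs to the side it is named after. So each side of $A$ has $q$ elements.

On pairs, define $r(u,v)=(v,u)$ and $h(u,v)=v$. On all other elements, let both $r$ and $h$ return the star of the opposite side. Both operations switch sides.

The stars form the image of $h^2$, and the vertices are the other elements that $h$ sends to a star. So automorphisms of $A$ preserve the three kinds of elements. It follows that the polarities of $X$ correspond to the side-switching automorphisms of $A$ of order two.

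**Completeness.** Let $\sigma$ be such an automorphism. Mapping each element to its side and its $\sigma$-orbit is an isomorphism from $A$ onto a product of algebras of sizes $2$ and $q$.

**Soundness.** Let $A=B\times C$ be a nontrivial factorization. The set $h^2(A)=h^2(B)\times h^2(C)$ has two elements, so we may assume that $|h^2(C)|=1$. The side of $x$ is determined by $h^2(x)$, and hence by $x_B$.

Thus each side has the form $B'\times C$. Since $q$ is prime and $|C|\ge2$, we get $|B'|=1$. So $B$ has two elements, and both operations exchange them. Exchanging these two elements gives a side-switching automorphism of $A$ of order two.

This completes the proof of Theorem 1.3. ∎

## 5 Conclusions and Open Questions

For every finite algebra and every linked digraph, counting common neighbors narrows the factorizations down to at most $n$ candidates. All remaining difficulty lies among the confusable elements. The problem is tractable when they are twins or have the affine structure of Section 3.4, and it is NP-hard in general. We mention two directions in between.

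**Semigroups and quandles.** These need not be unital or Taylor. They always have a one-element subalgebra, however, and our hard instances do not.

**Question 1.** *For algebras with a one-element subalgebra, does factoring reduce to graph isomorphism?*

**Robust factoring of algebras.** Brakensiek and Davies [2] tolerate corrupted inputs, whereas our skeleton relies on exact equalities.

**Question 2.** *Given a table that differs from a product of two quasigroups in an $\epsilon$ fraction of its entries, can one efficiently find a nontrivial product at distance $O(\epsilon)$?*
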